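\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\rel}[1]{\mathbf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pcsp}{PCSP}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\prune}{prune}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Optimal Approximation over Finite Monoids\\ with Arbitrary Promises}
\author{Claude}
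\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larrauri, Mottet, and \v{Z}ivn\'y classified the promise constraint satisfaction problems given by a finitely generated monoid $M$ and a finite monoid $N$, both expanded by relations. We strengthen their dichotomy to a classification of approximability, in which the relations carry arbitrary costs and $M$ is any monoid. We give a formula for a threshold $\theta(c)$ with the following property. If an instance has a solution of cost at most $c$ over $M$, then a solution of cost at most $\theta(c)+\varepsilon$ over $N$ can be found in polynomial time, whereas every bound below $\theta(c)$ is NP-hard to achieve. For finitely generated $M$ the threshold is attained, so every gap problem is in P or NP-hard. For general $M$, the problem at the threshold can be equivalent to any problem in NP.
\end{abstract}

\section{Introduction}

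\paragraph*{Promise Equations}
Systems of equations over a finite group are tractable if the group is commutative and NP-complete otherwise~\cite{GR}. For finite monoids, the tractable cases are the regular commutative ones~\cite{KTT}. In the promise version of the problem~\cite{LZ}, a system is guaranteed to have a solution in a monoid $M$ and has to be solved in a monoid $N$.

Larrauri, Mottet, and \v{Z}ivn\'y~\cite[Theorem~3.1]{LMZ} allowed further constraints, given by relations $R(M)$ and $R(N)$, and proved the following for finitely generated $M$ and finite $N$. The problem is tractable if some homomorphism with regular commutative image sends $R(M)$ into a coset contained in $R(N)$, and it is NP-hard otherwise. Jamesson~\cite{Jam} extended the finite case to algebras having a binary polynomial with an identity element.

\paragraph*{Equations with Costs}
These results say whether all constraints can be satisfied efficiently. They do not say how close one can get when this is NP-hard, or how good a solution can be found when it is not. To ask these questions, we give a cost to each tuple of each relation. We are promised a solution of cost at most $c$ over $M$, and we seek one of cost at most $s$ over $N$. This covers nearest codeword problems, the maximisation of arbitrary predicates subject to a system of equations, and, when all costs are zero, the problems of~\cite{LMZ}.

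\paragraph*{Main Result}
Consider the example from the introduction of~\cite{LMZ}. Here $M=(\ZZ_{\geq0},+)$ and $N=\ZZ/n\ZZ$ with $n\geq2$. An instance consists of equations and of triples of variables. We are promised a solution over $M$ in which each triple is a permutation of some $(a,a,a+1)$, and we want one over $N$ in which no triple is constant. This is tractable if $3\mid n$ and NP-hard otherwise. In the hard case our theorem gives the exact answer: one can solve the equations while leaving at most a $1/n^2$ fraction of the triples constant, and every smaller fraction is NP-hard. There is such a threshold for every template.

\begin{theorem}[Main theorem, informal version]
Let $M$ be any monoid and $N$ a finite monoid, both expanded by relations with costs. There is an explicit function $\theta$ such that, under the promise of a solution of cost at most $c$ over $M$, achieving cost $s$ over $N$ is NP-hard if $s<\theta(c)$ and tractable if $s>\theta(c)$. If $M$ is finitely generated, it is also tractable if $s=\theta(c)$.
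\end{theorem}

The hardness results include perfect completeness ($c=0$), and the algorithm for $s>\theta(c)$ does not depend on $M$. With zero costs we obtain the dichotomy of~\cite{LMZ} without finite generation. Associativity is not needed either, so the result of~\cite{Jam} quoted above is also a special case. Finite generation cannot be dropped at $s=\theta(c)$, where NP-intermediate problems occur unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:sharp}).

The authors of~\cite{LMZ} ask about maximising the number of satisfied constraints for their templates. Our main theorem determines the optimal guarantee when the equations are mandatory. When every constraint may be violated, we classify the robustly solvable templates (Theorem~\ref{thm:robust}), but we do not determine the optimal constants.

\paragraph*{Other Related Work}
Promise problems with costs were studied in general in~\cite{VZ,BBKVZ}. Raghavendra's theorem~\cite{Rag}, which extends to promise problems~\cite{BGS}, also matches dictatorship tests with rounding algorithms. It concerns finite domains without mandatory constraints, reduces from Unique Games, and loses perfect completeness. Tight bounds are known for particular predicates over groups~\cite{Has01,Has13,BK,BLZ,BZ}. They use no mandatory constraints and are not implied by our results. Kuivinen~\cite{Kui} obtained tight bounds for unary objectives subject to equations over $\ZZ/p\ZZ$.

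Several of our tools have precedents. Cosets of monoids, and the decoding of a polymorphism by its rare components, come from~\cite{LMZ}. Layered Label Cover is due to~\cite{DGKR} and was applied to promise problems in~\cite{BBKO}. H{\aa}stad~\cite{Has13} approximates satisfiable polynomial systems over $\ZZ/2\ZZ$ by deriving implied affine conditions and then choosing a random solution. Our algorithms follow that plan, with a singleton consistency step of the kind used in~\cite{NVZ}.

\section{Background}

We write $[n]=\{1,\dots,n\}$. Maps are applied to tuples coordinatewise and are multiplied pointwise.

\paragraph*{Monoids and Cosets}
The reader may take $M$ to be a monoid and $N$ a finite monoid. Except in Theorem~\ref{thm:robust}, we assume less: $M$ is a set with a binary operation that has a two-sided identity $e$, and $N$ is a finite set with a partial binary operation. A \emph{morphism} is a map $k\colon M\to N$ with $k(ab)=k(a)k(b)$ for all $a,b$. For $Q\subseteq N$, the set of morphisms with values in $Q$ is $\Hom(M,Q)$.

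Put $\omega=3\cdot|N|!$. If $Q\subseteq N$ is a monoid under the operation of $N$, then $u^\omega$ is idempotent for all $u\in Q^m$. We write $H_d$ for the maximal subgroup containing an idempotent $d$. Elements of subgroups are \emph{group elements}, and the inverse of such an element is $u^{-1}=u^{\omega-1}$. A commutative monoid is \emph{regular} if it consists of group elements.

Let $Q\subseteq N$ be a regular commutative monoid. A \emph{coset} of $Q^m$ is a non-empty subset closed under $(u,v,w)\mapsto uv^{-1}w$. The least coset $\Cos(V)$ containing a non-empty set $V$ consists of the products $v_0v_1^{-1}v_2\cdots v_{2j-1}^{-1}v_{2j}$ with all $v_i\in V$. We put $\Cos(\emptyset)=\emptyset$. The \emph{base} of a coset $U$ is
\[
U^\bot=d_UU,\qquad\text{where } d_U=\prod_{u\in U}u^\omega .
\]
If $Q$ is a group, then $U^\bot=U$. If $Q$ is a semilattice, then $U^\bot$ consists of the least element of $U$.

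\paragraph*{Templates}
A \emph{template} consists of relational structures $\rel M\to\rel N$ on $M$ and $N$ in a finite signature, together with cost functions
\[
\phi^M_R\colon R(M)\to\mathbb R_{\geq0},\qquad \phi^N_R\colon R(N)\to\mathbb Q_{\geq0}
\]
for each symbol $R$. The signature contains a symbol $R_\otimes$, interpreted as the graph of multiplication. For expansions of monoids it also contains $R_e$, interpreted as the singleton of the identity. Throughout, $r$ is the largest arity and $\Phi$ is the largest cost in $\rel N$. For a coset $U\subseteq R(N)$, let $\bar\phi_R(U)$ be the mean of $\phi^N_R$ over $U^\bot$.

\paragraph*{Gap Problems}
An \emph{instance} is a finite list of constraints $C=(R_C,\bm x_C,w_C)$, where $\bm x_C$ is a tuple of variables. The weights $w_C\geq0$ are rationals, written in binary, of sum at most $1$. Let $X$ be the set of variables that occur. A \emph{solution over $\rel M$} is a map $\alpha\colon X\to M$ with $\alpha(\bm x_C)\in R_C(M)$ for all $C$, including those of weight zero. Its \emph{cost} is $\sum_Cw_C\phi^M_{R_C}(\alpha(\bm x_C))$. The same definitions apply to $\rel N$. A constraint that may be violated is modelled by a full relation with costs $0$ and $1$.

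Let $c\geq0$ be real and $s\geq0$ rational. The Yes-instances of $\Gap(\rel M,\rel N,c,s)$ have a solution of cost at most $c$ over $\rel M$. The No-instances have no solution of cost at most $s$ over $\rel N$. Our reductions are valid even for parameters at which these two sets overlap. If all costs are zero, the problem is $\pcsp(\rel M,\rel N)$.

\section{Thresholds and Dichotomies}

The threshold is the value of a game between tests and rounding schemes.

A \emph{scheme} is a pair $\tau=(G,h)$, where $G$ is a subgroup of $\Hom(M,Q)$ for some regular commutative monoid $Q\subseteq N$, and $h\in G$. The identity of $G$ may be any idempotent of $\Hom(M,Q)$. For $S\subseteq M^m$ put
\begin{equation}\label{eq:tau}
\tau(S)=\{k_1(\bm a_1)\cdots k_n(\bm a_n)\mid n\geq1,\ k_i\in G,\ \bm a_i\in S,\ k_1\cdots k_n=h\}.
\end{equation}
This is a coset if $S\neq\emptyset$ (Lemma~\ref{le:scheme}). The scheme is \emph{admissible} if $\tau(R(M))\subseteq R(N)$ for all $R$.

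A \emph{test} $T$ is a finite list of triples $(w_j,R_j,\mu_j)$. The weights $w_j\geq0$ are rationals of sum at most $1$, and $\mu_j$ is a distribution on $R_j(M)$ with finite support and rational probabilities. Define
\[
\cost(T)=\sum_jw_j\,\mathbb E_{\mu_j}\phi^M_{R_j},\qquad
\val(T)=\min_{\tau\text{ admissible}}\ \sum_jw_j\,\bar\phi_{R_j}\bigl(\tau(\supp\mu_j)\bigr).
\]
The last sum takes finitely many values, and $\min\emptyset=\infty$. The \emph{threshold} is
\[
\theta(c)=\sup\{\val(T)\mid \cost(T)\leq c\}.
\]
Thus $\theta\leq\Phi$ if there is an admissible scheme, and $\theta=\infty$ everywhere otherwise.

\begin{theorem}\label{thm:main}
Let $(\rel M,\rel N)$ be a template, where $M$ is arbitrary and $N$ is finite.
\begin{enumerate}
\item[(1)] If $s<\theta(c)$, then $\Gap(\rel M,\rel N,c,s)$ is NP-hard.
\item[(2)] Suppose that $\theta$ is finite, and let $\varepsilon>0$. There is a deterministic polynomial-time algorithm, depending only on $\rel N$ (with its costs) and $\varepsilon$, with the following guarantee for all $c\geq0$. If the input has a solution of cost at most $c$ over $\rel M$, the output is a solution of cost at most $\theta(c)+\varepsilon$ over $\rel N$.
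\item[(3)] If moreover $M$ is finitely generated, then a deterministic polynomial-time algorithm depending on $(\rel M,\rel N)$ has this guarantee with $\varepsilon=0$.
\end{enumerate}
\end{theorem}

Call a homomorphism $h\colon\rel M\to\rel N$ \emph{good} if its image is a regular commutative monoid and $\Cos(h(R(M)))\subseteq R(N)$ for all $R$. This is the condition in~\cite{LMZ}, since the inclusion is automatic for $R_\otimes$ and $R_e$. By Lemma~\ref{le:good}, there is a good homomorphism exactly when there is an admissible scheme. With zero costs, Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:crisp}
For arbitrary $M$ and finite $N$, the problem $\pcsp(\rel M,\rel N)$ is in P if there is a good homomorphism, and is NP-hard otherwise.
\end{corollary}

Parts (1) and (3) give exact dichotomies in the presence of costs. The case $\rho=1$ below is the promise valued CSP of~\cite{VZ}.

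\begin{corollary}\label{cor:fg}
Let $M$ be finitely generated. Then $\Gap(\rel M,\rel N,c,s)$ is in P if $s\geq\theta(c)$, and is NP-hard otherwise. For rational $\rho>0$, the variant in which $c$ is part of the input and $s=\rho c$ is in P if $\theta(c)\leq\rho c$ for all rational $c\geq0$, and is NP-hard otherwise.
\end{corollary}

For monoids, Corollary~\ref{cor:crisp} can also be deduced from~\cite{LMZ} by compactness. Corollary~\ref{cor:fg} has no such extension.

\begin{theorem}\label{thm:sharp}
For every language $\mathcal L\in\mathrm{NP}$ there is a template, with $M$ a countable commutative group and $N=\ZZ/2\ZZ$, such that $\Gap(\rel M,\rel N,0,1)$ is polynomial-time Turing equivalent to $\mathcal L$.
\end{theorem}

If $\mathrm P\neq\mathrm{NP}$, some $\mathcal L\in\mathrm{NP}$ is neither in P nor NP-hard under Turing reductions~\cite{Lad}. The corresponding gap problem is then NP-intermediate, so Theorem~\ref{thm:main}(3) fails without finite generation.

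Our reduction also applies when all constraints may be violated. Ignore the costs and let the weights sum to $1$. An instance is \emph{$\gamma$-satisfiable} if some assignment satisfies constraints of total weight at least $\gamma$. The template is \emph{robustly solvable} if a polynomial-time algorithm satisfies weight $1-g(\varepsilon)$ over $\rel N$ on all instances that are $(1-\varepsilon)$-satisfiable over $\rel M$, where $g(\varepsilon)\to0$ as $\varepsilon\to0$.

\begin{theorem}\label{thm:robust}
Let $\rel M\to\rel N$ be expansions of monoids, with $N$ finite. If the image of some good homomorphism is a semilattice, then the template is robustly solvable. Otherwise there is $\delta>0$ such that, for all $\varepsilon>0$, it is NP-hard to distinguish instances that are $(1-\varepsilon)$-satisfiable over $\rel M$ from those that are not $(1-\delta)$-satisfiable over $\rel N$. If there is no good homomorphism, this holds with $\varepsilon=0$.
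\end{theorem}

\paragraph*{The Example}
In the example from the introduction, let $R(N)=N^3$, with cost $1$ on constant triples, and let all other costs be zero. A scheme is a subgroup $G\leq\ZZ/n\ZZ$ with an element $h\in G$, and every scheme is admissible. Modulo constant triples, a set $S\subseteq R(M)$ is a set of unit vectors, indexed by some $J\subseteq[3]$, and $\tau(S)$ is
\[
\{\bm x\in G^3\mid x_1+x_2+x_3=h,\ x_i=0\text{ for }i\notin J\}.
\]
The fraction of constant triples is $0$ if $h\neq0$ and $J\neq[3]$. It is $|\{x\in G\mid 3x=h\}|/|G|^2$ if $J=[3]$. So the scheme $(\ZZ/n\ZZ,1)$ gives $\theta(0)=0$ if $3\mid n$, and $\theta(0)\leq1/n^2$ otherwise. In the latter case, every scheme pays $1/|G|^2\geq1/n^2$ on the uniform distribution over the three unit vectors. Hence $\theta(0)=1/n^2$.

\paragraph*{Other Algebras}
Let $A\to B$ be algebras of finite signature, with $B$ finite, viewed as relational structures and expanded by relations with costs. Suppose that $p(x,y,\bm a)$ has an identity element, for some term $p$ and some $\bm a\in A^m$. Let $M$ be $A$ with this product. Let $N$ be the disjoint union of copies of $B$ indexed by $\bm b\in B^m$, with product $p(x,y,\bm b)$ inside copy $\bm b$. An instance for $(A,B)$ is an instance for $(\rel M,\rel N)$. Conversely, $R_\otimes$ can be eliminated by giving each connected component of an instance $m$ fresh variables for the parameters. Both translations preserve Yes- and No-instances. So the classification covers the algebras with a unital binary polynomial studied in~\cite{Jam}, now with costs and with $A$ of any cardinality.

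\section{The Structure of Cosets and Schemes}

We collect four facts, which are proved in Appendix~\ref{ap}.

\begin{lemma}\label{le:base}
Let $U$ be a coset of $Q^m$. Then $U^\bot=U\cap H_{d_U}$, and this is a coset of a subgroup of $H_{d_U}$. If $p$ is the projection to a tuple of coordinates, possibly with repetitions, then $p(U)$ is a coset, and $p$ maps the uniform distribution on $U^\bot$ to that on $p(U)^\bot$.
\end{lemma}

\begin{lemma}\label{le:scheme}
Let $\tau=(G,h)$ be a scheme, $\iota$ the identity of $G$, and $\bm a_0\in S\subseteq M^m$. Then $\tau(S)$ is a coset. If $S$ is finite, put $d=\prod_{\bm a\in S}\iota(\bm a)$, and let $\Lambda\leq H_d$ be generated by the elements $dk(\bm a)k(\bm a_0)^{-1}$ with $k\in G$ and $\bm a\in S$. Then
\[
\tau(S)^\bot=dh(\bm a_0)\Lambda,
\]
and this set contains each product in~\eqref{eq:tau} in which every tuple of $S$ occurs.
\end{lemma}

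\begin{lemma}\label{le:good}
A map $h$ is a good homomorphism if, and only if, $(G,h)$ is an admissible scheme for some $G$.
\end{lemma}

\begin{lemma}\label{le:compact}
Let $T$ be a test with $\val(T)>s$. There is a finitely generated $M_0\leq M$, containing $e$ and the entries of the tuples in $T$, such that $\val(T)>s$ also holds for the template induced on $M_0$.
\end{lemma}

\section{Hardness}

We prove Theorem~\ref{thm:main}(1) in three steps. We first isolate a class of polymorphisms that behave like schemes on random inputs. We then use constraints of weight zero to force most long codes into this class. Finally, we run a test on these codes. Until the last step, $M$ is finitely generated, so $q=|\Hom(M,N)|$ is finite.

\paragraph*{Saturated Polymorphisms}
A \emph{polymorphism} is a homomorphism $f\colon\rel M^D\to\rel N$, where $D$ is a finite non-empty set and costs are ignored. For $\pi\colon D\to D'$, the \emph{minor} $f^\pi$ is the polymorphism $\bm b\mapsto f(\bm b\circ\pi)$. The \emph{components} of $f$ are the morphisms $f_i(a)=f(e,\dots,a,\dots,e)$, with $a$ in position $i$. Let $1_f$ be the constant morphism with value $f(e,\dots,e)$.

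The support of a tuple is the set of positions where it differs from $e$. Tuples with pairwise disjoint supports commute and associate in $M^D$. Hence
\begin{equation}\label{eq:comp}
f(\bm b)=\prod_{i\in D}f_i(b_i),\qquad (f^\pi)_j=\prod_{i\in\pi^{-1}(j)}f_i,
\end{equation}
in any order and bracketing, where the empty product is $1_f$.

For $t\geq3$, let $P_t(f)$ be the set of morphisms that occur at least $t$ times among the components. Let $I_t(f)=\{i\mid f_i\notin P_t(f)\}$, so that $|I_t(f)|<qt$. The next lemma is the Eckmann--Hilton argument.

\begin{lemma}
The images of the members of $P_t(f)$ lie in a commutative monoid $N'\subseteq N$ with identity $f(e,\dots,e)$.
\end{lemma}
\begin{proof}
Choose disjoint sets $J_1,J_2,J_3\subseteq D$, each consisting of one occurrence of every member of $P_t(f)$. The tuples supported in $J_l$ are closed under products. By~\eqref{eq:comp}, their image $N'$ under $f$ does not depend on $l$. Any three elements of $N'$ thus have preimages with disjoint supports, so they commute and associate.
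\end{proof}

Let $K_t(f)\subseteq\Hom(M,N')$ be the commutative monoid with identity $1_f$ generated by $P_t(f)$. We call $f$ \emph{$t$-saturated} if all its components lie in $K_t(f)$. This property is preserved when $t$ decreases.

\begin{proposition}\label{prop:mix}
For all $p,\eta>0$ there is $t$ with the following property. For every $t$-saturated polymorphism $f$ there is an admissible scheme $\tau=(G,h)$, with $h(a)=f(a,\dots,a)$, such that:
\begin{quote}
if $m\leq r$ and $(\bm a_i)_{i\in D}$ are independent samples from a distribution $\mu$ on $M^m$ with finite support and non-zero probabilities at least $p$, then $Y=\prod_if_i(\bm a_i)$ is within total variation distance $\eta$ of uniform on $\tau(\supp\mu)^\bot$.
\end{quote}
\end{proposition}
\begin{proof}
We may assume $p\leq|N|^{-rq}$ and $\eta<|N|^{-r}$. Let $t\geq\omega$, and put $P=P_t(f)$, $K=K_t(f)$, and $\iota=\prod_{k\in P}k^\omega$. Since $P$ generates $K$, we have $\iota k^\omega=\iota$ for all $k\in K$. So $G=\iota K$ is a group with identity $\iota$. Its members take values in the regular commutative monoid formed by the group elements of $N'$. The product $h=\prod_if_i$ lies in $K$ and has each $k\in P$ as a factor at least $\omega$ times. Hence $h=\iota h\in G$, and $\tau=(G,h)$ is a scheme.

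Let $S=\supp\mu$, and take $\bm a_0,d,\Lambda$ as in Lemma~\ref{le:scheme}. For $k\in K$ and $\bm a\in S$ we have $dk(\bm a)=d\,(\iota k)(\bm a)\in H_d$. Put
\[
z(k,\bm a)=(dk(\bm a))\,(dk(\bm a_0))^{-1}.
\]
This is multiplicative in $k$, so the elements $z(k,\bm a)$ with $k\in P$ and $\bm a\in S$ generate $\Lambda$. Moreover,
\[
dY=dh(\bm a_0)Z,\qquad\text{where } Z=\prod_iz(f_i,\bm a_i)\in\Lambda .
\]

Let $\chi$ be a non-trivial character of $\Lambda$. Its values are $\omega$-th roots of unity. There are $k\in P$ and $\bm a\in S$ with $\chi(z(k,\bm a))\neq1$, whereas $\chi(z(k,\bm a_0))=1$. Thus $|\mathbb E_{\bm b\sim\mu}\chi(z(k,\bm b))|\leq\gamma$, for some $\gamma<1$ depending only on $p$ and $\omega$. At least $t$ components equal $k$, so independence gives $|\mathbb E\chi(Z)|\leq\gamma^t$. By Fourier inversion, $dY$ is within distance $|N|^r\gamma^t$ of uniform on $dh(\bm a_0)\Lambda=\tau(S)^\bot$.

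We have $Y=dY$ whenever each pair in $P\times S$ occurs at least $\omega$ times among the pairs $(f_i,\bm a_i)$. This fails with probability at most $(q/p)\Pr[\mathrm{Bin}(t,p)<\omega]$. Choose $t$ so large that the two errors sum to at most $\eta$. This choice does not depend on $f$, $D$, or $\mu$.

It remains to prove admissibility. Write $u\in\tau(R(M))$ as in~\eqref{eq:tau}. Tuples with the same image under every morphism are interchangeable, so we may assume that the set $S\subseteq R(M)$ of tuples used has size at most $|N|^{rq}$. By Lemma~\ref{le:scheme}, $u\in\tau(S)^\bot$. For $\mu$ uniform on $S$ we get $\Pr[Y=u]\geq|N|^{-r}-\eta>0$. Since $f$ is a polymorphism, $Y$ always lies in $R(N)$. Hence $u\in R(N)$.
\end{proof}

\begin{lemma}\label{le:minor}
Let $g=f^\pi$ and $t\geq3$. Then $K_{qt}(g)\subseteq K_t(f)$. If equality holds and $g$ is not $qt$-saturated, then $\pi(I_t(f))\cap I_{qt}(g)\neq\emptyset$.
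\end{lemma}
\begin{proof}
By~\eqref{eq:comp}, $g_j\in K_t(f)$ for all $j\notin\pi(I_t(f))$. As $|\pi(I_t(f))|<qt$, every member of $P_{qt}(g)$ occurs at such a position. Together with $1_g=1_f$, this proves the inclusion. For the second claim, take $j$ with $g_j\notin K_{qt}(g)=K_t(f)$. Then $j$ lies in both $I_{qt}(g)$ and $\pi(I_t(f))$.
\end{proof}

\paragraph*{Enforcing Saturation}
A \emph{Label Cover} instance is a bipartite graph $(U,V,E)$ with a map $\pi_{uv}\colon[n]\to[n]$ on each edge. A labelling $\lambda\colon U\sqcup V\to[n]$ satisfies $uv$ if $\pi_{uv}(\lambda(u))=\lambda(v)$.

\begin{theorem}[\cite{ALMSS,AS,Raz}]\label{thm:lc}
For every $\delta>0$ there is $n$ such that it is NP-hard to distinguish satisfiable Label Cover instances from those in which every labelling satisfies at most a $\delta$ fraction of the edges.
\end{theorem}

Fix $t\geq3$, $\eta>0$, and a finite generating set $F\ni e$ of $M$. Put
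\[
L=\lceil2q/\eta\rceil,\qquad t_j=q^jt,\qquad \delta=\frac{\eta}{2(qt_L)^2}.
\]
Take $n$ from Theorem~\ref{thm:lc}, and let $D=[n]^L$. By~\eqref{eq:comp}, a polymorphism on $M^D$ is determined by its restriction to $F^D$. There are finitely many maps $F^D\to N$. By compactness, each one that does not extend to a polymorphism already fails to extend to some finite substructure of $\rel M^D$. So there is a finite $F'\supseteq F$ such that every homomorphism to $\rel N$ from the substructure induced on $(F')^D$ agrees on $F^D$ with a polymorphism.

Given a Label Cover instance, let \emph{layer} $j$ be $V^j\times U^{L-j}$, for $0\leq j\leq L$. Create a variable $(y,\bm b)$ for each $y$ in a layer and each $\bm b\in(F')^D$. A sequence of edges $u_1v_1,\dots,u_Lv_L$ defines a \emph{chain}
\[
y_j=(v_1,\dots,v_j,u_{j+1},\dots,u_L)\qquad(0\leq j\leq L).
\]
Let $\pi_j\colon D\to D$ apply $\pi_{u_jv_j}$ to the $j$-th coordinate, and let $\bm e=(e,\dots,e)$. The \emph{block} of the chain consists of the following constraints:
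\begin{itemize}
\item for each $j$, all constraints of the substructure induced on $(F')^D$, imposed on the variables $(y_j,\cdot)$;
\item for $j\in[L]$ and $\bm b\in F^D$, the equation $(y_{j-1},\bm b\circ\pi_j)\cdot(y_{j-1},\bm e)=(y_j,\bm b)$.
\end{itemize}
There are $|E|^L$ blocks, all of the same constant size.

\begin{proposition}\label{prop:blocks}
\textup{(a)} If the Label Cover instance is satisfiable, there are indices $i_y\in D$ such that $(y,\bm b)\mapsto b_{i_y}$ satisfies all blocks over $\rel M$.

\textup{(b)} Suppose that every labelling satisfies at most a $\delta$ fraction of the edges. Let $\beta$ be an assignment over $\rel N$ that satisfies all but a $\zeta$ fraction of the blocks. For a uniformly random chain and $j\in[L]$, with probability at least $1-\eta-\zeta$ the map $\beta(y_j,\cdot)$ agrees on $F^D$ with a $t$-saturated polymorphism.
\end{proposition}
\begin{proof}
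For (a), let $i_y$ be the tuple of labels of the vertices in $y$.

For (b), let $y$ be in layer $j$. If $\beta(y,\cdot)$ agrees on $F^D$ with a polymorphism, call it $f_y$ and put $I_y=I_{t_j}(f_y)$. Otherwise put $I_y=\emptyset$.

If the block of a chain is satisfied, all $f_{y_j}$ exist. Since $f(\bm b)f(\bm e)=f(\bm b)$ for every polymorphism $f$, the equations give $f_{y_j}=f_{y_{j-1}}^{\pi_j}$. By Lemma~\ref{le:minor}, the monoids $K_{t_j}(f_{y_j})$ form a descending sequence. At most $q\leq\eta L/2$ of its steps are strict. At every other step, $f_{y_j}$ is $t$-saturated or
\begin{equation}\label{eq:meet}
\pi_j(I_{y_{j-1}})\cap I_{y_j}\neq\emptyset .
\end{equation}

It suffices to show that~\eqref{eq:meet} has probability at most $\eta/2$ for each $j$. Fix all edges of the chain except the $j$-th. Then $y_{j-1}$ depends only on $u_j$, and $y_j$ only on $v_j$, so each vertex of the graph receives a list $I_y$. Label it by the $j$-th coordinate of a random member of its list, or arbitrarily if the list is empty. Each edge for which~\eqref{eq:meet} holds is satisfied with probability at least $(qt_L)^{-2}$. The fraction of such edges is therefore at most $\delta(qt_L)^2=\eta/2$.
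\end{proof}

\paragraph*{Running the Test}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Choose a test $T$ with $\cost(T)\leq c$ and $\val(T)>s$. A solution over an induced substructure of $\rel M$ is a solution over $\rel M$. So by Lemma~\ref{le:compact} we may assume that $M$ is finitely generated. Choose $\eta\in(0,1)$ with $\val(T)-2\eta\Phi>s$, and a positive lower bound $p$ on the non-zero probabilities in $T$. Take $t$ from Proposition~\ref{prop:mix}. Construct the blocks, with $F$ containing all entries of the tuples in $T$, and give their constraints weight zero.

Add a constraint for each chain, each $j\in[L]$, each triple $(w,R,\mu)$ of $T$, and each family $(\bm a_i)_{i\in D}$ in $\supp\mu$. Let $\bm b_1,\dots,\bm b_m\in F^D$ be the rows of the matrix with columns $\bm a_i$. The constraint applies $R$ to $(y_j,\bm b_1),\dots,(y_j,\bm b_m)$, and has weight
\[
\frac{w}{L|E|^L}\prod_{i\in D}\mu(\bm a_i).
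\]

If the Label Cover instance is satisfiable, the assignment in Proposition~\ref{prop:blocks}(a) is a solution of cost exactly $\cost(T)\leq c$.

In the other case of Theorem~\ref{thm:lc}, let $\beta$ be any solution over $\rel N$. By Proposition~\ref{prop:blocks}(b), with probability at least $1-\eta$ the map $\beta(y_j,\cdot)$ agrees on $F^D$ with a $t$-saturated polymorphism. By Proposition~\ref{prop:mix}, an admissible scheme then exists, so $\val(T)\leq\Phi$, and the test costs at least $\val(T)-\eta\Phi$ on this polymorphism. Hence $\beta$ has cost at least
\[
(1-\eta)(\val(T)-\eta\Phi)\geq\val(T)-2\eta\Phi>s.\qedhere
\]
\end{proof}

\section{Tractability}

In this section and the next, we assume that an admissible scheme exists, and we fix an instance with variable set $X$. We discard tuples that cannot occur in a solution, apply a scheme to those that remain, and choose a random solution of the resulting system.

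\paragraph*{Coset Systems}
A \emph{coset system} $\cU$ consists of a regular commutative monoid $Q\subseteq N$ and, for each constraint $C$, a coset $U_C$ of the appropriate power of $Q$. Put
\[
\Sol(\cU)=\{\beta\in Q^X\mid\beta(\bm x_C)\in U_C\text{ for all }C\},\qquad
\pr_C\cU=\{\beta(\bm x_C)\mid\beta\in\Sol(\cU)\}.
\]
The set $\Sol(\cU)$ is empty or a coset of $Q^X$. We call $\cU$ \emph{feasible} if $\Sol(\cU)\neq\emptyset$ and $U_C\subseteq R_C(N)$ for all $C$. In that case we put $\cost(\cU)=\sum_Cw_C\bar\phi_{R_C}(\pr_C\cU)$.

\begin{lemma}\label{le:round}
The sets $\pr_C\cU$ can be computed in polynomial time. If $\cU$ is feasible, so can a solution over $\rel N$ of cost at most $\cost(\cU)$.
\end{lemma}
\begin{proof}
By~\cite{BGWZ}, the CSP of a finite structure is in P if, for every $i$, it has a polymorphism of arity $2i+1$ that is symmetric within two blocks of sizes $i+1$ and $i$. As in~\cite[Proposition~6.2]{LMZ}, the operations $x_1\cdots x_{i+1}y_1^{-1}\cdots y_i^{-1}$ show that this applies to $Q$ with all cosets of arity at most $r$. Singletons are cosets, so we can compute projections of solution sets, also after fixing variables.

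Let $d=d_{\Sol(\cU)}$. Its coordinate $d(x)$ is the product of $u^\omega$ over the values $u$ that $x$ takes in solutions, so we can compute it. Add the coset constraints $x\in H_{d(x)}$. By Lemma~\ref{le:base}, the solution set becomes $\Sol(\cU)^\bot$, and a uniformly random member has expected cost $\cost(\cU)$. After fixing some variables, the solution set is empty or a coset of a subgroup of $H_d$, so its projections are uniformly distributed. We can therefore compute conditional expectations. Fix the variables one by one without increasing the expectation.
\end{proof}

\paragraph*{Pruning}
A \emph{state} $\cS$ is a family of non-empty sets $S_C\subseteq R_C(M)$. Inclusions between states are meant for each $C$. We say that $\cS$ \emph{contains} a solution $\alpha$ if $\alpha(\bm x_C)\in S_C$ for all $C$.

Let $\Omega$ be the set of morphisms whose image is a regular commutative monoid. It is the union of the sets $\Hom(M,Q)$ over the regular commutative monoids $Q\subseteq N$. For $k\in\Omega$, let $k\cS$ be the coset system $(\Cos(k(S_C)))_C$ over $k(M)$. For a scheme $\tau$, let $\tau\cS$ be the coset system $(\tau(S_C))_C$. Define
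\[
\prune(\cS)_C=\{\bm a\in S_C\mid k(\bm a)\in\pr_C(k\cS)\text{ for all }k\in\Omega\}.
\]
If $\cS$ contains $\alpha$, then $k\circ\alpha\in\Sol(k\cS)$ for all $k$, so $\prune(\cS)$ is a state containing $\alpha$. In that case $\tau\cS$ is feasible for every admissible $\tau=(G,h)$, since $h\circ\alpha$ solves it.

\begin{lemma}\label{le:sandwich}
For every state $\cS$, scheme $\tau$, and constraint $C$,
\[
\tau(\prune(\cS)_C)\subseteq\pr_C(\tau\cS)\subseteq\tau(S_C).
\]
\end{lemma}
\begin{proof}
The second inclusion holds by definition. For the first, let $u=\prod_ik_i(\bm a_i)$ with $k_i\in G$, $\prod_ik_i=h$, and $\bm a_i\in\prune(\cS)_C$. Choose $\beta_i\in\Sol(k_i\cS)$ with $\beta_i(\bm x_C)=k_i(\bm a_i)$, and put $\beta=\prod_i\beta_i$. Then $\beta(\bm x_C)=u$. For any constraint $C'$, we can write
\[
\beta_i(\bm x_{C'})=k_i(\bm b_0)\,k_i^{-1}(\bm b_1)\,k_i(\bm b_2)\cdots k_i(\bm b_{2j})
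\]
with all $\bm b_l\in S_{C'}$. The morphisms in this expression multiply to $k_i$. Hence $\beta(\bm x_{C'})\in\tau(S_{C'})$, and $\beta\in\Sol(\tau\cS)$.
\end{proof}

The \emph{initial state} for $c>0$ is $S_C=R_C(M)$. For $c=0$ it is the same, except that only tuples of cost zero are kept when $w_C>0$. It contains every solution of cost at most $c$. The next lemma turns a run of the pruning procedure into a test.

\begin{lemma}\label{le:key}
Let $\alpha$ be a solution of cost at most $c$ over $\rel M$, and let $\ell\geq1$. Let $\cS^0,\dots,\cS^\ell$ be states that consist of finite sets, contain $\alpha$, and lie in the initial state for $c$. Suppose that $\cS^{t+1}\subseteq\prune(\cS^t)$ for all $t<\ell$. Then there are an admissible $\tau$ and $t<\ell$ with
\[
\cost(\tau\cS^t)\leq\theta(c)+\Phi|N|^r/\ell .
\]
If all the states are equal, the last term can be omitted.
\end{lemma}
\begin{proof}
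Let $v$ be the minimum, over admissible $\tau$, of
\[
\frac1\ell\sum_{t<\ell}\sum_Cw_C\,\bar\phi_{R_C}(\tau(S^t_C)).
\]
We claim that $v\leq\theta(c)$. Form a test with a triple $(w_C/\ell,R_C,\mu^t_C)$ for each $C$ and $t<\ell$, where $\supp\mu^t_C=S^t_C$. Its value is $v$. If $c=0$, its cost is zero and the claim follows. If $c>0$, multiply the weights by a rational $\kappa\in(0,1)$. As each $\mu^t_C$ tends to the point mass at $\alpha(\bm x_C)$, the cost tends to a limit that is at most $\kappa c<c$. Thus $\kappa v\leq\theta(c)$ for all such $\kappa$, which proves the claim.

Fix $\tau$ attaining $v$. For each $C$, the sets $\tau(S^t_C)$ descend with $t$, and at most $|N|^r$ steps are strict. At every other step, Lemma~\ref{le:sandwich} gives $\pr_C(\tau\cS^t)=\tau(S^t_C)$. So the average of $\cost(\tau\cS^t)$ over $t<\ell$ is at most $v+\Phi|N|^r/\ell$. If the states are equal, no step is strict.
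\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
There are finitely many morphisms, and hence finitely many schemes. Call two tuples equivalent if they have the same image under every morphism. There are finitely many classes. The systems $k\cS$ and $\tau\cS$ depend only on which classes meet each $S_C$, and pruning removes whole classes. So we can represent states by sets of classes, using a fixed finite table for the template. By Lemma~\ref{le:round}, a pruning step takes polynomial time.

The algorithm treats each of the two initial states as follows. It prunes until nothing changes, which takes linearly many steps, and abandons the run if a set is empty. For the final state $\cS$, it applies Lemma~\ref{le:round} to every feasible system $\tau\cS$. It returns the cheapest solution found.

Let $\alpha$ be a solution of cost at most $c$, and consider the run from the initial state for $c$. The final state contains $\alpha$. Choose finite sets $\tilde S_C\subseteq S_C$ that contain $\alpha(\bm x_C)$ and meet the same classes as $S_C$. Then $\prune(\tilde\cS)=\tilde\cS$, and $\tau\tilde\cS=\tau\cS$ for all $\tau$. Lemma~\ref{le:key} gives an admissible $\tau$ with $\cost(\tau\cS)\leq\theta(c)$.
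\end{proof}

\section{Algorithm for Arbitrary Promises}

For general $M$, pruning need not be computable. However, it suffices to know which constraints receive equal sets after a bounded number of steps. A colour refinement procedure finds a fine enough partition without any access to $M$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Fix a positive integer $\ell\geq\Phi|N|^r/\varepsilon$. We define colourings $\chi_0,\dots,\chi_\ell$ of the constraints. The colour $\chi_0(C)$ records $R_C$ and whether $w_C>0$. A \emph{$t$-system} is a coset system in which $U_C$ depends only on $\chi_t(C)$. The colour $\chi_{t+1}(C)$ records $\chi_t(C)$ and the set $\pr_C\cU$ for every $t$-system $\cU$.

By induction, the numbers of colours and of $t$-systems are bounded in terms of $\rel N$ and $t$. So the colourings can be computed in polynomial time. The algorithm applies Lemma~\ref{le:round} to every feasible $t$-system with $t<\ell$, and returns the cheapest solution found.

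For the analysis, let $\alpha$ be a solution of cost at most $c$ over $\rel M$. Let $\cS^0$ be the initial state for $c$, and put $\cS^{t+1}=\prune(\cS^t)$. We claim that $S^t_C$ depends only on $\chi_t(C)$. This holds for $t=0$. If it holds for $t$, then $k\cS^t$ is a $t$-system for every $k\in\Omega$. Thus $\chi_{t+1}(C)$ determines all the sets $\pr_C(k\cS^t)$, and hence $S^{t+1}_C$.

To apply Lemma~\ref{le:key} we need finite sets. For $F\subseteq M$, let $\cS|F$ keep only the tuples with all entries in $F$. We construct finite sets $F_0\supseteq\dots\supseteq F_\ell=\alpha(X)$, from right to left, such that
\begin{equation}\label{eq:finite}
\cS^{t+1}|F_{t+1}\subseteq\prune(\cS^t|F_t).
\end{equation}
Suppose that $F_{t+1}$ is given. For each $k\in\Omega$, choose a finite $F^k\supseteq F_{t+1}$ with $k(\cS^t|F^k)=k\cS^t$. This is possible because $N$ and the instance are finite. The set $\Omega$ is a finite union of closed subsets of $N^M$, so it is compact. The morphisms that agree with $k$ on $F^k$ form an open neighbourhood of $k$. Cover $\Omega$ by finitely many of these, and let $F_t$ be the union of $F_{t+1}$ and the corresponding sets $F^k$.

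If $k'$ lies in the chosen neighbourhood of $k$, then each coset of $k'(\cS^t|F_t)$ contains the corresponding coset of $k\cS^t$. So every $\bm a\in S^{t+1}_C$ with entries in $F_{t+1}$ satisfies
\[
k'(\bm a)=k(\bm a)\in\pr_C(k\cS^t)\subseteq\pr_C\bigl(k'(\cS^t|F_t)\bigr).
\]
This proves~\eqref{eq:finite}.

Lemma~\ref{le:key} now gives an admissible $\tau$ and $t<\ell$ such that $\tau(\cS^t|F_t)$ has cost at most $\theta(c)+\varepsilon$. This is a feasible $t$-system, so the algorithm considers it.
\end{proof}

\section{Complexity at the Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a polynomial-time map $u\mapsto\Psi_u$ to 3-CNF formulas such that $u\in\mathcal L$ exactly when $\Psi_u$ is satisfiable. Different formulas use disjoint sets of variables. Give the $j$-th clause of $\Psi_u$ an \emph{address}, a non-empty binary word that encodes $(u,j)$ and can be computed and decoded in polynomial time.

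\smallskip\noindent\textbf{The template.}
Let $M$ be the vector space over $N=\ZZ/2\ZZ$ whose basis consists of the variables of all formulas and of a vector $b_w$ for each binary word $w$. Write $o$ for the empty word. Identify a negative literal $\neg y$ with the vector $y+b_o$. Besides $R_\otimes$ and $R_e$, there are the relations
\[
B(M)=\{b_o\},\qquad E_i(M)=\{(b_w,b_{wi})\mid w\in\{0,1\}^*\}\quad(i=0,1),
\]
and a relation $A(M)$. The latter contains the tuple
\[
(b_w,\ l_1+b_{w0},\ l_2+b_{w00},\ l_3+b_{w000})
\]
for each clause $l_1\vee l_2\vee l_3$, with address $w$, of each $\Psi_u$ with $u\in\mathcal L$. In each of $E_0,E_1,A$, the sum of the entries in any given non-empty set of positions determines $w$, and hence the tuple.

Let $B(N)=\{1\}$, and let $E_0(N),E_1(N),A(N)$ be full. Call a tuple $(x,\bm z)$ \emph{wrong} if $\bm z=0$ in the case of $E_i$, and if $\bm z=(1,1,1)$ in the case of $A$. A wrong tuple costs $2$ if $x=1$ and $0$ if $x=0$. The other tuples of these three relations cost $1$, so their mean cost is $1$. All remaining costs, including those in $\rel M$, are zero.

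Let $g\colon M\to N$ be a linear map that sends every $b_w$ to $1$ and satisfies every $\Psi_u$ with $u\in\mathcal L$. It is a homomorphism $\rel M\to\rel N$ that produces no wrong tuple.

\smallskip\noindent\textbf{Reduction from $\mathcal L$.}
Given $u$, take the variables of $\Psi_u$, and a variable $x_v$ for each prefix $v$ of a word $w000$, where $w$ is the address of a clause of $\Psi_u$. Impose $B(x_o)$. List the constraints $E_i(x_v,x_{vi})$ by increasing length of $v$. After them list one $A$-constraint for each clause, whose arguments are defined by equations that copy the tuple displayed above. Give the $j$-th listed constraint weight proportional to $2^{-j}$, with total weight $1$.

If $u\in\mathcal L$, the instance has a solution over $\rel M$. Suppose that $u\notin\mathcal L$, and take a solution over $\rel N$. Some listed constraint receives a wrong tuple, since otherwise all $x_v$ equal $1$ and $\Psi_u$ is satisfied. The first such constraint has first argument $1$, so it costs $2$. All earlier ones cost $1$, and its weight exceeds the total weight of the later ones. Hence the solution has cost greater than $1$.

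\smallskip\noindent\textbf{Reduction to $\mathcal L$.}
Given an instance, maintain a linear system with coefficients in $\ZZ/2\ZZ$ and right-hand sides in $M$. Initially it consists of the constraints with symbols $R_\otimes,R_e,B$. All other constraints are \emph{open}. Repeat the following step.

Reject if the system is inconsistent. Otherwise look for an open constraint $C$ and a non-empty set of its positions whose sum lies in the row space of the coefficient matrix. Accept if there is none. If there is one, the system determines the value of the sum, and at most one tuple $\bm a\in R_C(M)$ has that value. Find it using the oracle for $\mathcal L$, and reject if it does not exist. Add $\bm x_C=\bm a$ to the system and close $C$.

Each step closes a constraint and increases the largest length of a word $w$ with $b_w$ in use by at most $3$. So the procedure takes polynomial time. Every solution over $\rel M$ satisfies the system throughout, so Yes-instances are accepted.

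Suppose that the procedure accepts. Apply $g$ to the right-hand sides, and choose a uniformly random solution of the resulting consistent system over $N$. This is a solution of the instance over $\rel N$. Closed constraints cost $1$. In an open constraint no non-empty sum of positions is constant, so its tuple is uniform and its expected cost is $1$. Thus some solution has cost at most $1$, and the input is not a No-instance. In particular, the Yes- and No-instances are disjoint.
\end{proof}

\section{Robust Satisfiability}

We use the following case of the main theorem of Butti, Larrauri, and \v{Z}ivn\'y.

\begin{theorem}[\cite{BLZ}]\label{thm:blz}
Let $\psi\colon G_1\to G_2$ be a non-trivial homomorphism of finite groups, and let $0<\varepsilon\leq1/3$. Consider weighted systems of equations $x^iy^jv^k=b$ with $i,j,k\in\{\pm1\}$ and $b\in G_1$. It is NP-hard to distinguish systems that are $(1-\varepsilon)$-satisfiable in $G_1$ from those that are not $2/3$-satisfiable in $G_2$, where $b$ is read as $\psi(b)$.
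\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Consider the finitely many structures $\rel A$ whose domain is a semilattice in $N$ and in which each $R$ is empty or a coset contained in $R(N)$. A good homomorphism with semilattice image exists exactly when $\rel M\to\rel A$ for one of them. Each $\rel A$ has a semilattice polymorphism and hence bounded width, and CSPs of bounded width are robustly solvable~\cite{BKrob}. Since $\rel A\to\rel N$ by inclusion, the first claim follows.

Suppose that $\rel M$ maps to no such $\rel A$. By compactness, neither does the substructure induced on some finitely generated submonoid. By Lemmas~\ref{le:good} and~\ref{le:compact}, applied to the empty test, the absence of good homomorphisms also passes to such a submonoid. So assume that a finite set $F\ni e$ generates $M$.

From one SAT instance we construct a constant number of weighted instances, which share only variables $z_a$ for $a\in F$, and we take their average. In the Yes case, each will be $(1-\varepsilon)$-satisfiable by an assignment with $z_a=a$. In the No case, every assignment $\beta$ over $\rel N$ will violate, in at least one of them, a positive weight that is independent of the input and of $\varepsilon$.

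\smallskip\noindent\textbf{The first instance.}
Take $t$ from Proposition~\ref{prop:mix} for $p=\eta=1/2$, and construct the blocks of Proposition~\ref{prop:blocks} with $\eta=1/2$. To each block add the equations $(y_j,(a,\dots,a))\cdot(y_j,\bm e)=z_a$ for all $j$ and all $a\in F$. Distribute the weight uniformly over the blocks, and within each block. In the Yes case all constraints can be satisfied.

In the No case, we are done if $\beta$ violates at least a quarter of the blocks. Otherwise, by Proposition~\ref{prop:blocks}(b), some satisfied block carries a $t$-saturated polymorphism. By Proposition~\ref{prop:mix} and Lemma~\ref{le:good}, there is then a good homomorphism $h$ with $h(a)=\beta(z_a)$ for all $a\in F$. So this instance alone proves the last claim of the theorem. In general, $h(M)$ is regular and commutative but not a semilattice, so some $\beta(z_a)$ is a group element that is not idempotent.

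\smallskip\noindent\textbf{The other instances.}
We add an instance for each $a\in F$ and each non-idempotent group element $g\in N$. Put $z=z_a$ and $d=g^\omega$. Apply Theorem~\ref{thm:blz} to $\psi\colon\ZZ/\omega\ZZ\to H_d$ with $\psi(1)=g$. Replace each variable $x$ by two variables $x_1,x_{-1}$, with the side conditions
\[
x_1x_{-1}=x_{-1}x_1=z^\omega,\qquad x_1z=zx_1,\qquad x_{-1}z=zx_{-1}.
\]
Replace each equation $x^iy^jv^k=b$, where $0\leq b<\omega$, by
\[
x_i\,y_j\,v_k=z^b\,u_1^{\omega}
\]
and the side conditions for $x,y,v,u$, where $u$ is fresh. With auxiliary variables, this takes a number of constraints bounded in terms of $\omega$. They share the weight of the equation equally.

In the Yes case, if $x$ has value $m\in\{0,\dots,\omega-1\}$, put $x_1=a^m$ and $x_{-1}=a^{\omega-m}$. For a satisfied equation, the left-hand side is $a^{b+l\omega}$ with $0\leq l\leq3\leq\omega$. So we can take $u_1=a^l$ and $u_{-1}=a^{\omega-l}$.

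In the No case, suppose that $\beta(z)=g$. If the side conditions for $x$ hold, then $d$ commutes with $\beta(x_{\pm1})$, and $d\beta(x_1)$ and $d\beta(x_{-1})$ are mutually inverse elements of $H_d$. Assign $d\beta(x_1)$ to each such $x$, and $d$ to the other variables. If $\beta$ satisfies all the constraints that replace an equation, then multiplying by $d$ shows that the equation holds in $H_d$. Hence this fails for equations of total weight at least $1/3$, as required.
\end{proof}

\appendix
\section{Auxiliary Results About Schemes}\label{ap}

\begin{proof}[Proof of Lemma~\ref{le:base}]
For $u,v\in U$ we have $u^\omega v=uu^{-1}v\in U$, so $d_UU\subseteq U$. Also $(d_Uv)^\omega=d_U$, so $d_UU\subseteq H_{d_U}$. Conversely, every $v\in U\cap H_{d_U}$ equals $d_Uv$. A non-empty subset of a commutative group that is closed under $uv^{-1}w$ is a coset of a subgroup.

The map $p$ preserves products and inverses, so $p(U)$ is a coset. Repeated idempotent factors do not matter, so $p(d_U)=d_{p(U)}$ and $p(U^\bot)=p(U)^\bot$. On $H_{d_U}$ the map $p$ is a group homomorphism, so its non-empty fibres in $U^\bot$ have equal size.
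\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:scheme}]
Evaluation at $\bm a$ maps $G$ onto a group with identity $\iota(\bm a)$. Hence $k(\bm a)^\omega=\iota(\bm a)$ and $k(\bm a)^{-1}=k^{-1}(\bm a)$ for $k\in G$. Since $hh^{-1}h=h$, the set $\tau(S)$ is a coset.

Let $S$ be finite, and let $u=\prod_ik_i(\bm a_i)$ be as in~\eqref{eq:tau}. Then $u^\omega=\prod_i\iota(\bm a_i)$. So $du^\omega=d$, and $u\in H_d$ if every tuple of $S$ occurs. One such product is $h(\bm a_0)\prod_{\bm a\in S}\iota(\bm a)$. Thus $d_{\tau(S)}=d$, which also proves the last claim. Moreover,
\[
du=dh(\bm a_0)\prod_i\bigl(dk_i(\bm a_i)k_i(\bm a_0)^{-1}\bigr)\in dh(\bm a_0)\Lambda.
\]
Conversely, $\Lambda$ is finite, so its elements are products of its generators. Every element of $dh(\bm a_0)\Lambda$ thus has the form $d\cdot h(\bm a_0)\prod_ik_i(\bm a_i)k_i^{-1}(\bm a_0)$, and lies in $d\tau(S)$.
\end{proof}

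\begin{proof}[Proof of Lemma~\ref{le:good}]
Let $\tau=(G,h)$ be admissible. The image of $h$ is a monoid inside a finite regular commutative monoid, so it is regular and commutative. By Lemma~\ref{le:scheme}, $\Cos(h(R(M)))\subseteq\tau(R(M))\subseteq R(N)$.

Conversely, let $h$ be good. Its positive powers form a group $G$, since $h^{\omega+1}=h$. For $\tau=(G,h)$, an element of $\tau(S)$ is a product $v_1\cdots v_n$ of members of $h(S)$, where $h^n=h$. Then $v_1^n=v_1$, so
\[
v_1\cdots v_n=v_1\prod_{i=2}^n(v_1^{-1}v_i)\in\Cos(h(S)).
\]
Hence $\tau$ is admissible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:compact}]
For finite $F\subseteq M$, let $M_F$ be generated by $F$, $e$, and the entries of the tuples in $T$. Suppose that each $M_F$ has an admissible scheme $\tau_F=(G_F,h_F)$ witnessing $\val(T)\leq s$. Fix an ultrafilter on the finite subsets of $M$ that contains $\{F\mid a\in F\}$ for each $a\in M$. Almost all the schemes use the same monoid $Q$. Every family $(k_F)\in\prod_FG_F$ has a pointwise limit in $\Hom(M,Q)$. Taking limits preserves products, so the limits form a group $G$. Put $h=\lim h_F$ and $\tau=(G,h)$.

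We claim that for each finite $S\subseteq M^m$ we have $\tau(S)=\tau_F(S)$ for almost all $F$. Let $u=\prod_{i=1}^nk_i(\bm a_i)\in\tau(S)$. Choose families $(k_{i,F})$ with limits $k_i$ for $i\geq2$, and put $k_{1,F}=h_F\prod_{i\geq2}k_{i,F}^{-1}$. This family has limit $k_1$, so $u\in\tau_F(S)$ for almost all $F$.

Conversely, let $u\in\tau_F(S)$ for almost all $F$. By merging factors, we may assume that each tuple of $S$ occurs at most once in the product for $u$. The set of tuples that occur is then the same for almost all $F$, and taking limits gives $u\in\tau(S)$. Since $Q^m$ is finite, the claim follows.

The set $\tau(R(M))$ is the union of the sets $\tau(S)$ over finite $S\subseteq R(M)$. So $\tau$ is admissible and witnesses $\val(T)\leq s$ over $M$, a contradiction.
\end{proof}

\end{document}
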